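\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\suchthat}{\mathrel{:}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sliding chords shows that a simplicial maximizer of the isotropic constant is a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isotropic constant $L_K$ of a convex body $K\subseteq\RR^d$ compares the covariance matrix of $K$ with its volume. Rademacher proved that no simplicial polytope other than the simplex can maximize it. His proof and its later refinement combine a general formula for the derivative of $L_K$, a system of equations for the moments of a facet, and a theorem of Campi, Colesanti and Gronchi.

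We give a short, self-contained proof, valid also for local maximizers, that replaces these three ingredients by one elementary identity. The identity describes what happens to $L_K$ when parallel chords slide along their lines. Its linear term forces adjacent facets to be mirror images, and its quadratic term then forces the polytope to be a simplex.
\end{abstract}

\section{Introduction}

A \emph{convex body} is a compact convex subset of $\RR^d$ that has interior points. Write $A(K)$ for the covariance matrix of a uniformly random point of $K$. The \emph{isotropic constant} $L_K$ is given by
\begin{equation}\label{equ:def}
L_K^{2d}=\frac{\det A(K)}{\vol(K)^2}.
\end{equation}
Bourgain's slicing problem \cite{Bourgain,MP} asked whether $L_K$ is bounded by an absolute constant. Klartag and Lehec \cite{KL}, building on work of Guan \cite{Guan}, showed that it is. A recent preprint of OpenAI \cite{OpenAI} announces the sharp statement that simplices are the only global maximizers in each dimension. Its argument is far more involved than the ones considered here (see the discussion in \cite{KM}), and we do not use it.

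Perturbation arguments give information about local maximizers as well. Throughout, ``local'' refers to the Hausdorff metric on the set of all convex bodies in $\RR^d$. The following are known:
\begin{itemize}
\item A local maximizer has no boundary point of positive generalized Gauss curvature \cite{MR}. This extends a result of Campi, Colesanti and Gronchi \cite{CCG}.
\item If a local maximizer is symmetric about a hyperplane, then the length of its chords orthogonal to that hyperplane is an affine function on its projection \cite{CCG}.
\item A maximizer that is a \emph{simplicial} polytope, meaning that all its facets are simplices, is a simplex \cite{Rademacher}. Kipp \cite{Kipp1} showed that for a polytopal local maximizer it is enough that the facets through one vertex be simplices.
\end{itemize}

We give a simpler proof of the two theorems of Rademacher \cite{Rademacher}. A convex body is \emph{isotropic} if its centroid is the origin and its covariance matrix is the identity. A \emph{ridge} of a $d$-dimensional polytope is a face of dimension $d-2$, and a \emph{local extremum} is a local maximizer or minimizer.

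\begin{theorem}\label{thm:symmetry}
Let $d\geq2$ and let $P\subseteq\RR^d$ be an isotropic simplicial polytope that is a local extremum of the isotropic constant. Then for each ridge $R$, the orthogonal reflection in $\linspan R$ maps $P$ onto itself. These reflections generate a group that is transitive on the facets.
\end{theorem}

The main theorem is stated for local maximizers, which include the global ones.

\begin{theorem}\label{thm:main}
If a simplicial polytope $P\subseteq\RR^d$ is a local maximizer of the isotropic constant, then $P$ is a simplex.
\end{theorem}

The plan of first finding a symmetry and then breaking it is Rademacher's, and so is the idea of tilting facet hyperplanes. He differentiates $L_P$ as one facet hinges, evaluates third moments over that facet, and solves the resulting equations for a vertex. He then applies the second result listed above and finishes with a combinatorial lemma, quoting the case $d=2$ from the literature. Kipp \cite[Section 2]{Kipp1} replaces the explicit moments by a positive definiteness argument for the system of equations. He keeps the derivative formula and the results of \cite{CCG} as inputs.

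The new point here is that the symmetry can be found with the same operation that breaks it. Two adjacent simplex facets have the same projection along the line through their two unshared vertices. We slide the chords that join these facets, each at a speed equal to the height of its midpoint. The volume stays fixed, and the first order gain is the integral of the square of that height, so the height is zero. No general derivative formula or facet moment is needed, and there are no equations to solve. A second slide finishes the proof in all dimensions $d\geq2$ at once.

Both slides are evaluated by Lemma \ref{lem:slide}. Moving parallel chords is a classical technique that goes back to Steiner and Blaschke, and the second slide is the shaking used in \cite{CCG}. The lemma is an explicit form, for the isotropic constant, of the convexity theorem for RS-movements in \cite{CCG}. Related computations appear in \cite{Kipp2} and, for polygons, in \cite{MaR}. The passage from adjacent facets to a symmetry of all of $P$ is the argument of \cite{Rademacher}, written out in \cite[Section 2]{Kipp1}.

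\section{Preliminaries}

We write points of $\RR^d$ as $(y,z)\in\RR^{d-1}\times\RR$ and call the last direction \emph{vertical}. The \emph{chord} of a set $K$ over $y$ is $\{z\suchthat(y,z)\in K\}$.

Invertible affine maps preserve $L_K$ and the property of being a local extremum, and every convex body has an isotropic affine image. Orthogonal maps preserve isotropy.

Each ridge of a polytope lies in exactly two facets, which are called \emph{adjacent}. Any two facets are joined by a chain of adjacent facets, because the graph of the polar polytope is connected \cite[Lectures 2 and 3]{Ziegler}. If the origin is an interior point, the linear span of a ridge is a hyperplane. In that case the polytope has the form $\{x\suchthat\max_i w_i\cdot x\leq1\}$, where the maximum is positive on the unit sphere. Hence small changes of the facet inequalities give convex bodies that are close to the polytope in the Hausdorff metric.

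We use \eqref{equ:def} to define $L_K$ for all bounded Borel sets of positive volume, convex or not. The right side of \eqref{equ:def} is a polynomial in the integrals over $K$ of the monomials of degree at most two, divided by a power of $\vol(K)$. Therefore, for sets that lie in a fixed ball and have volume bounded away from zero,
\begin{equation}\label{equ:lipschitz}
\abs{L_K^{2d}-L_{K'}^{2d}}\leq C\vol(K\mathbin{\triangle}K'),
\end{equation}
where $\triangle$ denotes symmetric difference and $C$ does not depend on $K$ or $K'$.

\section{The effect of sliding chords}

Let $K$ be a convex body and let $\beta$ be a bounded Borel function on its projection to $\RR^{d-1}$. Sliding the chord over each $y$ by $\beta(y)$ gives the set
\[
K^\beta=\{(y,z+\beta(y))\suchthat(y,z)\in K\}.
\]

\begin{lemma}[sliding identity]\label{lem:slide}
Let $K$ be isotropic and let $(Y,Z)$ be uniformly random in $K$. For all $t\in\RR$,
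\[
\left(\frac{L_{K^{t\beta}}}{L_K}\right)^{2d}=1+2t\e\bigl(Z\beta(Y)\bigr)+t^2\delta(\beta),
\qquad\text{where}\quad
\delta(\beta)=\min_{\ell\text{ affine}}\e\bigl[(\beta(Y)-\ell(Y))^2\bigr].
\]
\end{lemma}

\begin{proof}
Put $B=\beta(Y)$ and $b=\e(BY)$. Sliding preserves Lebesgue measure, so $\vol(K^{t\beta})=\vol(K)$ and $(Y,Z+tB)$ is uniform in $K^{t\beta}$. By isotropy,
\[
\det A(K^{t\beta})=\det\begin{pmatrix}I&tb\\ tb^T&\var(Z+tB)\end{pmatrix}
=1+2t\e(ZB)+t^2\bigl(\var B-\norm{b}^2\bigr).
\]
The random variables $1,Y_1,\dotsc,Y_{d-1}$ are orthonormal, so $\var B-\norm{b}^2$ is the squared distance from $B$ to their span, which is $\delta(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:symmetry}}

\noindent\emph{Proof idea:} Lemma \ref{lem:mirror} below says that adjacent facets are mirror images. Thus each facet determines its neighbors, and a reflection that sends one facet to a facet does so for all of them.

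\begin{proof}
Write $\sigma_R$ for the orthogonal reflection in the span of a ridge $R$. By Lemma \ref{lem:mirror}, $\sigma_R$ exchanges the two facets that contain $R$.

Fix $\sigma=\sigma_R$ and call a facet $G$ \emph{good} if $\sigma G$ is also a facet. The facets containing $R$ are good. Suppose that $G$ is good and that $G'$ is adjacent to $G$ along a ridge $T$. Then $\sigma T$ is a ridge of $P$ contained in the facet $\sigma G$, so
\[
\sigma G'=\sigma\sigma_TG=\sigma_{\sigma T}(\sigma G)
\]
is a facet. Hence $G'$ is good. By connectivity all facets are good, and so $\sigma P=P$. Transitivity follows by composing reflections along a chain of adjacent facets.
\end{proof}

\begin{lemma}[adjacent facets are mirror images]\label{lem:mirror}
Let $P$ be as in Theorem \ref{thm:symmetry}. Let $F=\conv(R\cup\{a\})$ and $F'=\conv(R\cup\{a'\})$ be the facets containing a ridge $R$, where $a$ and $a'$ are vertices. Then the orthogonal reflection in $\linspan R$ exchanges $a$ and $a'$.
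\end{lemma}

\noindent\emph{Proof idea:} Slide the chords between $F$ and $F'$ at a speed equal to the height of their midpoints. This need not preserve convexity, but to first order it is the same as tilting the hyperplanes of $F$ and $F'$, which does.

\begin{proof}
Rotate $P$ so that $a$ is vertically above $a'$. Then $F$ and $F'$ have the same projection $\Delta\subseteq\RR^{d-1}$. Each of $\aff F$ and $\aff F'$ contains exactly one of $a,a'$, so neither is vertical. They are therefore the graphs of affine functions $p$ and $q$, respectively, $\Delta$ has interior points, and
\[
P=Q\cap\{(y,z)\suchthat q(y)\leq z\leq p(y)\},
\]
where $Q$ is the polyhedron defined by the remaining facet inequalities. Over $y\in\Delta$, the chord of $P$ is $[q(y),p(y)]$, with midpoint $m(y)=(p(y)+q(y))/2$.

It suffices to show that the affine function $m$ is zero. In that case $q=-p$, so $(y,z)\mapsto(y,-z)$ exchanges $a$ and $a'$. It also fixes $R$, on which $z=p(y)=q(y)$, so it is the reflection in $\linspan R$.

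Let $\beta=m$ on $\Delta$ and $\beta=0$ elsewhere, and let $(Y,Z)$ be uniform in $P$. Given $Y=y\in\Delta$, the mean of $Z$ is $m(y)$. Thus $\e(Z\beta(Y))=\e(\beta(Y)^2)$, and Lemma \ref{lem:slide} gives
\begin{equation}\label{equ:gain}
\left(L_{P^{t\beta}}/L_P\right)^{2d}=1+2t\e\bigl(\beta(Y)^2\bigr)+O(t^2).
\end{equation}

We compare $P^{t\beta}$ with
\[
P_t=Q\cap\{(y,z)\suchthat q(y)+tm(y)\leq z\leq p(y)+tm(y)\},
\]
which is a convex body for small $\abs t$ and tends to $P$ as $t\to0$. For each fixed $y\notin\partial\Delta$, the chords of $P_t$ and $P^{t\beta}$ over $y$ coincide once $\abs t$ is small enough:
\begin{itemize}
\item Suppose that $y$ is interior to $\Delta$. The points $(y,p(y))$ and $(y,q(y))$ lie in the relative interiors of $F$ and $F'$, hence in the interior of $Q$. Both chords are then $[q(y),p(y)]+tm(y)$.
\item Suppose that $y\notin\Delta$. If $p(y)<q(y)$, both chords are empty. Otherwise $(y,p(y))$ and $(y,q(y))$ lie outside the closed set $Q$, since they would else belong to $F$ or $F'$. Moving them slightly has no effect, and both chords equal the chord of $P$.
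\end{itemize}
Moreover, over every $y$, each of the two chords differs from the chord of $P$ by a set of length at most $2\abs{tm(y)}$. For small $\abs t$ all these sets lie in a fixed ball, so dominated convergence gives $\vol(P_t\mathbin{\triangle}P^{t\beta})=o(t)$. By \eqref{equ:lipschitz} and \eqref{equ:gain},
\[
\left(L_{P_t}/L_P\right)^{2d}=1+2t\e\bigl(\beta(Y)^2\bigr)+o(t).
\]
Since $P$ is a local extremum and $t$ can have either sign, $\e(\beta(Y)^2)=0$. The density of $Y$ is positive in the interior of $\Delta$, so $m$ vanishes there, and hence everywhere.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\noindent\emph{Proof idea:} Slide every chord orthogonal to a mirror at a speed proportional to its length. This preserves convexity and makes the linear term in Lemma \ref{lem:slide} vanish, so at a maximizer the quadratic term vanishes too.

\begin{proof}
For $d=1$ there is nothing to prove. Let $d\geq2$ and assume that $P$ is isotropic. Choose adjacent facets $F=\conv(R\cup\{a\})$ and $F'=\conv(R\cup\{a'\})$, and rotate $P$ so that $\linspan R=\{z=0\}$. By Theorem \ref{thm:symmetry},
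\[
P=\{(y,z)\suchthat y\in D,\ \abs z\leq f(y)\},
\]
where $D$ is the projection of $P$ and $f\geq0$ is concave and piecewise affine. For $\abs t<1$, the set
\[
P^{tf}=\{(y,z)\suchthat y\in D,\ -(1-t)f(y)\leq z\leq(1+t)f(y)\}
\]
is a convex body within Hausdorff distance $\abs t\max f$ of $P$. By symmetry $\e(Zf(Y))=0$, so Lemma \ref{lem:slide} gives
\[
\left(L_{P^{tf}}/L_P\right)^{2d}=1+t^2\delta(f).
\]
Local maximality forces $\delta(f)=0$. As $f$ is continuous, it is affine on $D$.

Consequently $P$ has exactly two non-vertical facets, the graphs of $f$ and $-f$. By Lemma \ref{lem:mirror} the segment $[a,a']$ is vertical, and each of $\aff F$, $\aff F'$ contains exactly one of its endpoints. So the two non-vertical facets are $F$ and $F'$. Every vertical chord of $P$ therefore joins $F$ to $F'$, and
\[
P=\conv(F\cup F')=\conv(R\cup\{a,a'\}).
\]
The ridge $R$ has $d-1$ vertices, so $P$ is the convex hull of $d+1$ points and is a simplex.
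\end{proof}

\end{document}
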